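\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\Oh^{\star}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\PCC}{\textsc{Partial Cycle Cover}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\unpack}{\mathsf{unpack}}
\newcommand{\visit}{\mathsf{visit}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Hamiltonian Cycle Parameterized by Treedepth:\\ Below $4^d$ Time with Little Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

On an $n$-vertex graph with an elimination forest of depth $d$, \textsc{Hamiltonian Cycle} can be solved in time $4^d\cdot n^{\Oh(1)}$ and polynomial space. This is a result of Kratsch (2026), improving the base $5$ of Nederlof, Pilipczuk, Swennenhuis and W\k{e}grzycki. The algorithm of Cygan, Kratsch and Nederlof takes only $(2+\sqrt2)^d\cdot n^{\Oh(1)}$ time, but it needs as much space.

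We give one algorithm that contains the first of these bounds and improves the second. For every $0\leq s\leq d$, it solves \textsc{Hamiltonian Cycle}, \textsc{Hamiltonian Path}, \textsc{Long Cycle}, \textsc{Long Path} and \textsc{Min Cycle Cover} in
\[
\text{time }\ 4^{d-s}(2+\sqrt2)^{s}\cdot n^{\Oh(1)}\qquad\text{and space }\ (2+\sqrt2)^{s/2}\cdot n^{\Oh(1)}.
\]
So the base drops below $4$ with space $2^{\varepsilon d}\cdot n^{\Oh(1)}$ for any $\varepsilon>0$, and it reaches $2+\sqrt2$ with the square root of the space used before. In polynomial space we get time $\Oh(4^d/n^C)+n^{\Oh(1)}$ for every constant $C$. Whether polynomial space allows a base below $4$ remains open. The algorithm is randomized and has no false positives.

\section{Introduction}

Dynamic programming on a graph decomposition typically stores about as many values as it computes. \textsc{Hamiltonian Cycle} is an example. The Cut\&Count technique of Cygan et al.~\cite{cutcount} solves it in time $4^{t}\cdot n^{\Oh(1)}$ on a tree decomposition of width $t$. Cygan, Kratsch and Nederlof~\cite{ckn} solve it in time $(2+\sqrt2)^{p}\cdot n^{\Oh(1)}$ on a path decomposition of width $p$. In both algorithms, the size of the tables matches the running time.

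\paragraph{Treedepth.}
An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ in which the endpoints of each edge of $G$ are an ancestor and its descendant. The least depth of such a forest is the \emph{treedepth} of $G$. On a forest of depth $d$, tables can often be replaced by branching, which needs only polynomial space~\cite{furer,pw}. Hegerfeld and Kratsch~\cite{hk} did this for several connectivity problems and asked about paths and cycles. Nederlof, Pilipczuk, Swennenhuis and W\k{e}grzycki~\cite{npsw} answered with a randomized algorithm running in time $5^d\cdot n^{\Oh(1)}$ and polynomial space. Kratsch~\cite{kratsch} lowered the base to $4$.

A forest of depth $d$ yields a path decomposition of width less than $d$. So time $(2+\sqrt2)^d\cdot n^{\Oh(1)}$ is possible by~\cite{ckn}, and Nederlof et al.\ asked whether it is possible in polynomial space. The recent subexponential algorithms for Hamiltonicity~\cite{kkn,gaspers} do not settle this. Their exponents are measured in $n$, which can be exponential in $d$ even for Hamiltonian graphs.

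\paragraph{Our contribution.}
We show that the improvement from $4$ to $2+\sqrt2$ can be made on any number $s$ of levels of the forest, and that only half of these levels have to be paid for in space. Throughout, we write
\[
\rho=2+\sqrt2<3.415 .
\]
The problems are defined in Appendix~\ref{sec:problems}.

\begin{theorem}\label{thm:problems}
Given a graph $G$, an elimination forest of $G$ of depth $d$, and an integer $0\leq s\leq d$, each of \textsc{Hamiltonian Cycle}, \textsc{Hamiltonian Path}, \textsc{Long Cycle}, \textsc{Long Path} and \textsc{Min Cycle Cover} can be solved in time $4^{d-s}\rho^{s}\cdot n^{\Oh(1)}$ and space $\rho^{s/2}\cdot n^{\Oh(1)}$. The algorithm is randomized. It rejects every no-instance and accepts every yes-instance with probability at least $\frac12$.
\end{theorem}

The polynomial factors do not depend on $s$. The case $s=0$ is Kratsch's theorem. Other choices give the following.

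\begin{corollary}\label{cor:regimes}
With the same input and error guarantee, these problems can be solved
\begin{enumerate}[label=(\alph*),nosep]
\item in time $\Oh(4^d/n^C)+n^{\Oh(1)}$ and polynomial space, for every constant $C\geq 0$, where the degrees of the polynomials depend on $C$;
\item in time $(4\cdot 0.854^{\varepsilon})^d\cdot n^{\Oh(1)}$ and space $1.848^{\varepsilon d}\cdot n^{\Oh(1)}$, for every $0<\varepsilon\leq1$;
\item in time $(2+\sqrt2)^d\cdot n^{\Oh(1)}$ and space $1.848^d\cdot n^{\Oh(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\rho/4<0.854$ and $\sqrt\rho<1.848$. For (b) take $s=\lceil\varepsilon d\rceil$, and for (c) take $s=d$. For (a), write the running time as $\Oh(4^d(\rho/4)^sn^a)$ and take $s=\min\{d,\lceil(C+a)\log_{4/\rho}n\rceil\}$. The space is then polynomial. If $s<d$, the time is $\Oh(4^d/n^C)$. Otherwise $d=\Oh(\log n)$ and the time is polynomial.
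\end{proof}

For \textsc{Min Cycle Cover} we know of no published algorithm with a base below $4$, whatever its space usage. On the other hand, the saving in (a) is only polynomial, so we fall short of answering the question of Nederlof et al.

Following~\cite{npsw}, we work with a common generalization of the five problems. An instance of \PCC{} is a graph with integers $k$ and $\ell$. It asks for at most $k$ vertex-disjoint cycles with exactly $\ell$ vertices in total.

\begin{theorem}\label{thm:main}
Given an instance $(G,k,\ell)$ of \PCC, an elimination forest of $G$ of depth $d$, and an integer $0\leq s\leq d$, the instance can be solved in time $4^{d-s}\rho^{s}\cdot n^{\Oh(1)}$ and space $\rho^{s/2}\cdot n^{\Oh(1)}$, with the error guarantee of Theorem~\ref{thm:problems}.
\end{theorem}

This implies Theorem~\ref{thm:problems}. The three cycle problems are the cases $k=1$, $\ell=n$, or both. For the path problems, add a vertex adjacent to all others and make it the root of the forest. The depth grows by one. For $\ell\geq2$, the new graph has a cycle on $\ell+1$ vertices if and only if $G$ has a path on $\ell$ vertices.

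\paragraph{Our techniques.}
We view a solution as a set of wires that must be joined into a single path, and we count solutions modulo $2$. Most vertices are handled by four-way inclusion--exclusion branching, in the spirit of~\cite{pw,npsw,kratsch}. Closed cycles cancel because each has two orientations, as in Cut\&Count. For the top $s$ levels we use two further devices.

The first is a \emph{packed stack}, which holds $j$ wire ends in $j/2+\Oh(1)$ bits. It rests on a linear relation between three matchings of six points. This relation is a small case of the rank bound for the matchings connectivity matrix~\cite{ckn}. It also appears in the Temperley--Lieb calculus in characteristic $2$; see~\cite{be}. We apply it as a local rewiring rule, and so we can use it on some wires while branching on the others.

The second is a \emph{register} shared by two vertices. Its initial state never changes, so we branch on it, and only its current state goes into a table. Each of the two states contributes a factor $\rho$ to the time, but only one contributes to the space. The idea comes from taking a trace in the matrix representation of a Clifford algebra. W\l{}odarczyk~\cite{wlodarczyk} used such representations to speed up joins in tree decompositions. Our proofs are elementary and use none of this theory.

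\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:wirings} reduces Theorem~\ref{thm:main} to a parity computation. Section~\ref{sec:devices} introduces registers and packed stacks. Section~\ref{sec:count} gives the algorithm, and Section~\ref{sec:verification} proves the identity behind it. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The input graph $G=(V,E)$ is simple and undirected, and $n=|V|$. A loop contributes $2$ to the degree of its vertex. The notation $\Os(\cdot)$ omits factors polynomial in $n$. All congruences are modulo~$2$.

\paragraph{Treedepth.}
Every node of a rooted forest counts as its own ancestor. The depth of a node is the number of its ancestors, and the depth of a forest is the largest depth of a node. Since registers serve two vertices, we first group the vertices into pairs.

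\begin{lemma}\label{lem:blocks}
From an elimination forest of $G$ of depth $d$, one can compute in polynomial time a partition of $V$ into \emph{blocks} and a rooted forest $\Tt$ on the blocks such that:
\begin{enumerate}[label=(\roman*),nosep]
\item every block has two vertices, except that a leaf may have one;
\item for every edge, the block of one endpoint is an ancestor of the block of the other;
\item the depth of $\Tt$ is at most $h=\lfloor(d+\log_2n+1)/2\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat each tree separately. A one-vertex tree becomes a block. Otherwise, let $u$ be the root and let $v$ be a child of $u$ with the largest subtree. Make $\{u,v\}$ a block. Recurse on the subtrees rooted at the children of $v$ and at the other children of $u$, and attach the results below $\{u,v\}$. Every edge within the tree meets $\{u,v\}$ or lies within one of these subtrees. So (i) and (ii) hold.

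Give a tree of depth $d'$ with $n'$ vertices the potential $d'+\log_2n'+1$, which is at least $2$. Passing to a child of $v$ reduces the depth by at least $2$. Passing to another child of $u$ reduces the depth by at least $1$ and at least halves the size. So each level of the recursion reduces the potential by at least $2$, which gives (iii).
\end{proof}

\paragraph{Isolation Lemma.}
This is the only external result that we use.

\begin{lemma}[\cite{mvv}]\label{lem:isolation}
Let $\mathcal F$ be a non-empty family of subsets of a finite set $U$. Give the elements of $U$ independent uniformly random weights from $\{1,\dots,N\}$. With probability at least $1-|U|/N$, exactly one member of $\mathcal F$ has minimum total weight.
\end{lemma}

\section{From cycle covers to wirings}\label{sec:wirings}

Fix an instance $(G,k,\ell)$, the integer $s$, and the forest $\Tt$ of Lemma~\ref{lem:blocks}. We may assume $0\leq k,\ell\leq n$.

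A \emph{wire} is a pair of \emph{ends}. A \emph{wiring} $D$ consists of finitely many disjoint wires, two distinct ends called the \emph{source} and the \emph{sink}, and a partition of all other ends into pairs called \emph{joints}. We regard $D$ as a multigraph on the ends, whose edges are the wires and the joints. It consists of a path from the source to the sink and some cycles. Its \emph{value} $[D]$ is $1$ if there are no cycles, and $0$ otherwise.

An \emph{orientation} of $D$ assigns a bit to each end so that the source gets $0$ and adjacent ends get different bits. The path has one orientation. Each cycle alternates between wires and joints, so it is even and has two.

\begin{observation}\label{obs:orient}
The number of orientations of a wiring $D$ is congruent to $[D]$.
\end{observation}

Let $I=E\cup\{vv: v\in V\}$ consist of the edges of $G$ and one loop at each vertex. We call its elements \emph{items}, and we fix an order of the two endpoints of each edge. Assign each item to the deeper of the blocks of its endpoints. Fix a depth-first traversal of $\Tt$. Order the items by listing those of each block when the block is entered.

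A \emph{selection} is a pair $(F,M)$ with $M\subseteq F\subseteq I$. The items of $M$ are \emph{marked}. As in~\cite{cutcount}, marks bound the number of cycles. A selection defines the following construction.
\begin{enumerate}[label=(W\arabic*)]
\item Create a wire. One of its ends is the source, and the other is put in a variable $z$.
\item\label{step:item} For each $uv\in F$ in order, create a wire and put its ends in variables $x$ and $y$. If $uv\in M$, exchange the contents of $x$ and $z$. Then \emph{plug} the end in $x$ into $u$, and the end in $y$ into $v$.
\item The end left in $z$ is the sink.
\end{enumerate}
A vertex $v$ receives $\deg_F(v)$ ends. If all these degrees are $2$, joining the two ends at every vertex gives a wiring $D(F,M)$.

A selection is a \emph{solution} if all degrees in $F$ are $2$, $[D(F,M)]=1$, the set $F$ has exactly $n-\ell$ loops, and $|M|\leq k+n-\ell$. Let $\Ss$ be the set of solutions.

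\begin{lemma}\label{lem:solutions}
$(G,k,\ell)$ is a yes-instance if and only if $\Ss\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $(F,M)\in\Ss$. The components of $(V,F)$ are $n-\ell$ loops and some cycles of $G$ with $\ell$ vertices in total. A component without a marked item would give a cycle in $D(F,M)$. So there are at most $|M|$ components, and at most $k$ of them are not loops.

Conversely, take at most $k$ disjoint cycles with $\ell$ vertices in total. Let $F$ consist of their edges and the loops at the remaining vertices. Mark one item in each component. Consider a marked item $uv$ and the two ends plugged when it is processed. The joints and the other wires of its component form a path between these two ends. The first end is the previous content of $z$, and the second shares a wire with the new content of $z$. These paths therefore link up into one path from the source to the sink that contains all wires. Hence $(F,M)\in\Ss$.
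\end{proof}

Identify $(F,M)$ with the subset $(F\times\{1\})\cup(M\times\{2\})$ of $U=I\times\{1,2\}$. For a weight function $\omega\colon U\to\{1,\dots,2|U|\}$, let $\Ss_w$ be the set of solutions of total weight $w$. The rest of the paper proves the following.

\begin{lemma}\label{lem:count}
Given $\omega$ and $w$, the parity of $|\Ss_w|$ can be computed deterministically in time $\Os(4^{d-s}\rho^s)$ and space $\Os(\rho^{s/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:count}]
Choose $\omega$ uniformly at random. Accept if $|\Ss_w|$ is odd for some $0\leq w\leq2|U|^2$. By Lemma~\ref{lem:solutions}, a no-instance is never accepted. For a yes-instance, Lemma~\ref{lem:isolation} shows that with probability at least $\frac12$ some $\Ss_w$ has exactly one element.
\end{proof}

\section{Registers and packed stacks}\label{sec:devices}

\paragraph{Two rewiring rules.}
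A \emph{context} for a set $P$ is a multigraph $X$ with a source and a sink outside $P$, in which the source, the sink and the elements of $P$ have degree $1$ and all other vertices have degree $2$. For a perfect matching $Q$ of $P$, let $[Q]$ be $1$ if $X+Q$ is connected, and $0$ otherwise. We write $12|34$ for the matching $\{\{1,2\},\{3,4\}\}$, and similarly for larger matchings. Subdividing or contracting an edge of $Q$ does not affect connectivity, and we do so freely.

\begin{lemma}\label{lem:rules}
In every context for $\{1,2,3,4\}$,
\begin{equation}\label{eq:four}
[12|34]+[14|23]\equiv[13|24].
\end{equation}
In every context for $\{1,2,3,1',2',3'\}$,
\begin{equation}\label{eq:six}
[12|31'|2'3']+[23|13'|1'2']\equiv[11'|22'|33'].
\end{equation}
\end{lemma}
\begin{proof}
Add to $X$ an edge between the source and the sink. These two vertices always lie in one component of $X+Q$, so no value changes. If $X$ now has a cycle, all values are $0$. Otherwise $X$ is a union of disjoint paths, whose endpoints form a perfect matching $R$ of $P$. Then $[Q]=1$ exactly when $Q$ and $R$ together form a single cycle. We show that this holds for an even number of the three matchings in each rule.

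On four points it holds precisely for the two matchings other than $R$. This proves~\eqref{eq:four}.

The three matchings in~\eqref{eq:six} partition the edges of the complete bipartite graph with sides $A=\{1,3,2'\}$ and $B=\{2,1',3'\}$. The matching $R$ has one or three edges between $A$ and $B$.

Suppose it has one, say $ab$. Its other edges are $A\setminus\{a\}$ and $B\setminus\{b\}$. A perfect matching between $A$ and $B$ then forms a single cycle with $R$ if and only if it avoids $ab$. Exactly two of our three matchings do.

Suppose it has three, and view all four matchings as bijections $A\to B$. Then $Q$ forms a single cycle with $R$ if and only if $R^{-1}Q$ is a $3$-cycle. Our three matchings are pairwise disjoint, so any two of them differ by a $3$-cycle. The permutations $R^{-1}Q$ are therefore either the three even or the three odd permutations of $A$. These include two $3$-cycles or none.
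\end{proof}

\paragraph{Registers.}
A \emph{register} for an ordered pair of vertices $(u,v)$ takes over the task of joining the ends plugged into $u$ and $v$. It has a \emph{level} in $\{0,1,2\}$, and it \emph{holds} one end exactly when its level is $1$.
\begin{itemize}
\item \emph{Opening.} Choose an initial level. If it is $1$, create a wire, hold one of its ends, and \emph{park} the other.
\item \emph{Receiving an end.} Raise the level by one if the end is plugged into $u$, and lower it by one if the end is plugged into $v$. Reject if the level leaves $\{0,1,2\}$. If the new level is $1$, hold the received end. Otherwise, join it to the end held so far.
\item \emph{Closing.} Reject unless the level equals the initial level. If it is $1$, join the held end to the parked end.
\end{itemize}
An initial level is \emph{admissible} for a sequence of plugged ends if the register does not reject.

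\begin{lemma}\label{lem:register}
Suppose a register receives the ends $1,\dots,j$ in this order, where $j\leq4$. Fix a context for these ends. Let $\Sigma$ be the sum, over the admissible initial levels, of the values of the resulting wirings. If $u$ and $v$ receive two ends each, then $\Sigma$ is congruent to the value obtained by joining the two ends at $u$ and the two ends at $v$. In all other cases $\Sigma\equiv0$.
\end{lemma}
\begin{proof}
If $u$ and $v$ receive different numbers of ends, no initial level is admissible. Otherwise, list the receiving vertices as a word. Exchanging $u$ with $v$ and each level $c$ with $2-c$ does not change the joints made. So it suffices to consider the following words.
\begin{center}
\begin{tabular}{c|ccc}
word & initial level $0$ & initial level $1$ & initial level $2$\\ \hline
empty & nothing & an extra cycle & nothing\\
$uv$ & $12$ & $12$ & reject\\
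$uuvv$ & $12|34$ & reject & reject\\
$uvvu$ & reject & $14|23$ & reject\\
$uvuv$ & $12|34$ & $14|23$ & reject
\end{tabular}
\end{center}
Each entry shows what the register adds to the context, up to subdivision. An extra cycle makes the value $0$, so the first two rows have even sums. The next two rows give the required matching. The last row gives $[13|24]$ by~\eqref{eq:four}, as required.
\end{proof}

\paragraph{Packed stacks.}
For a bit $b$, the operation $\pack_b$ turns three unjoined ends into one, and $\unpack_b$ turns one into three.
\begin{itemize}
\item $\pack_0(x_1,x_2,x_3)$ joins $x_1$ to $x_2$ and returns $x_3$.
\item $\pack_1(x_1,x_2,x_3)$ joins $x_2$ to $x_3$ and returns $x_1$.
\item $\unpack_b(x)$ creates a wire with ends $y,y'$. It returns $(x,y,y')$ if $b=0$, and $(y,y',x)$ if $b=1$.
\end{itemize}
The \emph{height} of a stack is the number of pushes so far minus the number of pops. A \emph{packed stack} consists of its height, a list of ends, and a stack of \emph{packing bits}. It works as follows.
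\begin{itemize}
\item \emph{Push.} Append the end to the list. If the new height is odd and at least $3$, choose a bit $b$, save it, and replace the three ends of the list by the result of $\pack_b$.
\item \emph{Pop.} If the height is odd and at least $3$, remove the last saved bit $b$, and replace the one end of the list by the result of $\unpack_b$. Then, in all cases, remove and return the last end of the list.
\end{itemize}
By induction, the list has one end at odd heights and two at positive even heights. At height $j$ there are at most $j/2$ packing bits.

A packed stack need not return the ends that were pushed. We show that it nevertheless behaves like an ordinary stack once we sum over the packing bits. A \emph{script} is a fixed sequence of instructions that create wires, move ends between variables, join ends, and push or pop ends on some stacks. We require that no end is copied, that the source and the sink are never pushed, and that the stacks start and finish empty. We also require that every other end is joined exactly once, so the script produces a wiring.

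\begin{lemma}\label{lem:stack}
Let a script produce the wiring $D$ with ordinary stacks. Let $D_{\mathbf b}$ be the wiring it produces with packed stacks and the sequence $\mathbf b$ of packing bits. Then $\sum_{\mathbf b}[D_{\mathbf b}]\equiv[D]$.
\end{lemma}
\begin{proof}
First consider three unjoined ends $x_1,x_2,x_3$ that stay untouched during some part of a script and are joined later. Insert $\pack_b$ at the start of this part and $\unpack_b$ at its finish. The three outputs take the places of $x_1,x_2,x_3$. We claim that the values for $b=0$ and $b=1$ add up to the original value modulo $2$.

To see this, split each $x_i$ in the original wiring into two vertices. The vertex $i$ keeps the wire of $x_i$, and $i'$ keeps its joint. This is a context for six points. The original wiring corresponds to $11'|22'|33'$. The wirings for $b=0$ and $b=1$ correspond to $12|31'|2'3'$ and $23|13'|1'2'$. So the claim is~\eqref{eq:six}.

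Now call a stack \emph{$r$-packed} if it packs and unpacks only at the heights $3,5,\dots,2r+1$. A $0$-packed stack is ordinary, and for large $r$ an $r$-packed stack is packed. Let $r\geq1$. Consider a push that brings a stack to height $2r+1$, and the matching pop, which next brings it back to height $2r$. In an $(r-1)$-packed stack, the list has three ends after the push, and they are untouched until the pop. In an $r$-packed stack, the push packs these three ends, the resulting end is untouched, and the pop unpacks it.

So we can pass from $(r-1)$-packed to $r$-packed stacks by applying the claim to one such push and pop at a time, with all previously introduced bits fixed. Each step preserves the sum modulo~$2$. The lemma follows by induction on $r$.
\end{proof}

\section{The Count part}\label{sec:count}

We describe a nondeterministic program whose number of accepting runs has the parity of $|\Ss_w|$. We then count its runs by branching on one part of its memory and tabulating the other.

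Let $t=\lfloor s/2\rfloor$, and note that $t\leq h$. A block is a \emph{register block} if it has two vertices and depth at most $t$. We fix an order of its two vertices. All other blocks, and their vertices, are \emph{ordinary}. Let $n_0$ be the number of ordinary vertices.

\paragraph{The program.}
The program represents an end by a single bit, its orientation. To create a wire, it guesses a bit $a$ and gives the two ends the bits $a$ and $1-a$. To join two ends, it rejects if their bits are equal and otherwise forgets both. The source has the bit $0$, so the program starts with $z=1$. It then follows the fixed traversal of $\Tt$, treating each block $B$ as follows.
\begin{enumerate}
\item \emph{Enter $B$.} If $B$ is ordinary, guess a set $Z_v\subseteq\{0,1\}$ for each $v\in B$. Otherwise, open a register for $B$, guessing its initial level.
\item \emph{Process the items of $B$.} For each item, guess whether it lies in $M$, in $F\setminus M$, or outside $F$. If it lies in $F$, carry out step~\ref{step:item} for it. An end plugged into a vertex of a register block goes to that register. For an end plugged into an ordinary vertex $v$, reject unless its bit is in $Z_v$, and then forget the end.
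\item \emph{Treat the children of $B$} in order.
\item \emph{Leave $B$.} If $B$ is a register block, close its register. Forget the data guessed on entering $B$.
\end{enumerate}
Call a block \emph{active} if it has been entered and not yet left. By Lemma~\ref{lem:blocks}(ii), ends are plugged only into vertices of active blocks, so the program is well defined.

The ends that belong to registers are kept in three packed stacks, whose packing bits are guessed. The parked ends are kept in $S_0$. This is possible because blocks are left in the reverse order of entering. The held ends are kept in $S_1$, ordered by depth with the deepest on top. To insert or remove the held end of a register, the program moves the held ends of all deeper registers to $S_2$, performs one push or pop on $S_1$, and moves them back. The current levels tell it how many ends to move.

The program does not remember $F$ or $M$. It keeps five counters, and it accepts at the end if they pass the following \emph{final test}:
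\begin{itemize}[nosep]
\item the selection has weight $w$;
\item $|F|=n$;
\item $F$ has exactly $n-\ell$ loops;
\item $|M|\leq k+n-\ell$;
\item exactly $2n_0$ ends were plugged into ordinary vertices.
\end{itemize}

\begin{lemma}\label{lem:runs}
The number of accepting runs is congruent to $|\Ss_w|$.
\end{lemma}

We prove this in Section~\ref{sec:verification}.

\paragraph{The computation.}
The \emph{label} of an active ordinary block is the tuple of its sets $Z_v$. The label of an active register block is its initial level, together with the packing bit, if any, chosen when its parked end was pushed on $S_0$. Whether there is such a bit depends only on the initial levels of the ancestors of the block. The bit is read only by the matching pop, when the block is left. Thus a label is guessed on entering its block, stays unchanged, and is forgotten on leaving.

A \emph{configuration} is the content of the rest of the memory, and a \emph{table} is a set of configurations. We add tables by symmetric difference.

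\begin{lemma}\label{lem:sizes}
\begin{enumerate}[label=(\roman*),nosep]
\item There are $\Os(\rho^t)$ configurations.
\item For each block, there are $\Oh(\rho^t16^{h-t})$ ways to label its ancestors.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\mathbf c\in\{0,1,2\}^i$, let $q(\mathbf c)$ be the number of entries equal to $1$. Then
\begin{equation}\label{eq:rho}
\sum_{\mathbf c\in\{0,1,2\}^i}2^{q(\mathbf c)/2}=(1+\sqrt2+1)^i=\rho^i .
\end{equation}

(i) At most $t$ registers are active. Let $\mathbf c$ be their current levels. Even in the middle of an operation, the heights of $S_1$ and $S_2$ add up to at most $q(\mathbf c)+1$. So these stacks have at most $(q(\mathbf c)+1)/2$ packing bits. The packing bits of $S_0$ belong to labels. The remaining data are $\Oh(1)$ ends, the counters, the stack heights and the position in the program, which take $\Oh(\log n)$ bits. Now apply~\eqref{eq:rho}.

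(ii) Suppose the block has $i\leq t$ ancestors that are register blocks. If their initial levels are $\mathbf c$, their labels contain at most $q(\mathbf c)/2$ packing bits. By~\eqref{eq:rho}, they can be labelled in at most $\rho^i$ ways. An ordinary block has at most $16$ labels. At most $h-t$ ancestors have depth greater than $t$. An ordinary block of depth at most $t$ is a leaf, so at most one ancestor is of this kind.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count} assuming Lemma~\ref{lem:runs}]
Call entering a block, processing one item, and leaving a block \emph{phases}. A phase consists of polynomially many elementary steps, each with a constant number of choices. By adding idle steps, we may assume that all runs spend the same number of steps in it.

Suppose the labels of the active blocks are fixed. To \emph{advance} a table through a step, list the successors of its configurations under all choices that do not reject. Sort the list, and keep the configurations that occur an odd number of times. This map is linear over $\mathbb F_2$. By Lemma~\ref{lem:sizes}(i), advancing through a phase takes time and space $\Os(\rho^t)$.

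The following procedure is called with the labels of the proper ancestors of $B$ fixed.
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Procedure} $\visit(B,A)$, for a block $B$ and a table $A$.
\begin{enumerate}[nosep]
\item Set $A_{\mathrm{out}}:=\emptyset$.
\item For each possible label of $B$, fix this label and do the following.
\begin{enumerate}[nosep]
\item Let $A'$ be $A$ advanced through entering $B$ and processing its items.
\item For each child $B'$ of $B$ in order, set $A':=\visit(B',A')$.
\item Advance $A'$ through leaving $B$, and add the result to $A_{\mathrm{out}}$.
\end{enumerate}
\item Return $A_{\mathrm{out}}$.
\end{enumerate}
\end{minipage}}
\end{center}
Consider the partial runs that start in a configuration of $A$ just before entering $B$ and stop just after leaving $B$. The procedure returns the configurations reached by an odd number of them. This follows by induction from the leaves, because the loop partitions these runs by the label of $B$.

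Start with the table containing only the initial configuration, and apply $\visit$ to the roots in order. Count the configurations of the last table that pass the final test. By Lemma~\ref{lem:runs}, this number is congruent to $|\Ss_w|$.

The recursion has depth at most $h$, and each call keeps a constant number of tables. So the space is $\Os(\rho^t)\leq\Os(\rho^{s/2})$. For each block, the body of the loop is executed once per labelling of its ancestors. By Lemma~\ref{lem:sizes}, the time is $\Os(\rho^t16^{h-t}\cdot\rho^t)$. Since $s-1\leq2t\leq s$ and $2h\leq d+\log_2n+1$, we have
\[
\rho^{2t}\,16^{h-t}\leq\rho^s\cdot4^{d+\log_2n+2-s}=16n^2\cdot4^{d-s}\rho^s.\qedhere
\]
\end{proof}

\section{Verification of the counting identity}\label{sec:verification}

The rewiring rules hold only when the surrounding structure is a wiring. We therefore deal with the ordinary vertices first. This is why the program counts the ends plugged into them separately.

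\begin{proof}[Proof of Lemma~\ref{lem:runs}]
The final test depends only on the guessed selection, and every member of $\Ss_w$ passes it. Fix a selection $(F,M)$ that passes it, and let $N$ be the number of accepting runs that guess this selection. It suffices to prove that
\begin{equation}\label{eq:goal}
N\equiv\begin{cases}[D(F,M)]&\text{if all degrees in $F$ are $2$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

The selection determines the word received by each register, and hence its admissible initial levels. Let $\mathcal C$ be the product of these sets of levels over all register blocks. A run counted by $N$ is specified by some $\mathbf c\in\mathcal C$, a sequence $\mathbf b$ of packing bits, the bits of the created wires, and the sets $Z_v$. Once $\mathbf c$ and $\mathbf b$ are fixed, so is the sequence of operations on ends. The wire bits and the sets $Z_v$ only determine whether the run rejects.

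\medskip\noindent\emph{Ordinary vertices.}
Fix $\mathbf c$, $\mathbf b$ and the wire bits. For an ordinary vertex $v$, let $Y_v\subseteq\{0,1\}$ be the set of bits of the ends plugged into $v$. Exactly $2^{2-|Y_v|}$ choices of $Z_v$ cause no rejection, independently for different $v$. So the number of such choices for all ordinary vertices together is odd if and only if each of them receives both bits.

If some ordinary vertex has degree less than $2$, this never happens, and~\eqref{eq:goal} holds. Otherwise all ordinary vertices have degree exactly $2$, since their degrees add up to $2n_0$. Join the two ends plugged into each of them. Together with the joints made by the program, this gives a wiring $D_{\mathbf c,\mathbf b}$. The wire bits that contribute an odd number of accepting runs are exactly its orientations. By Observation~\ref{obs:orient},
\[
N\equiv\sum_{\mathbf c\in\mathcal C}\sum_{\mathbf b}[D_{\mathbf c,\mathbf b}].
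\]

\medskip\noindent\emph{Stacks.}
Fix $\mathbf c$. The operations performed outside the stacks, including the sequence of pushes and pops, do not depend on $\mathbf b$. Keep the ends plugged into ordinary vertices in extra variables and join them at the end. These operations then form a script: the source and the sink are never pushed, and the stacks are empty once all registers are closed. Let $D_{\mathbf c}$ be the wiring that this script produces with ordinary stacks. By Lemma~\ref{lem:stack},
\[
N\equiv\sum_{\mathbf c\in\mathcal C}[D_{\mathbf c}].
\]

\medskip\noindent\emph{Registers.}
With ordinary stacks, each register gets back its own held and parked ends.ude So in $D_{\mathbf c}$ each register acts exactly as described in Section~\ref{sec:devices}. If we fix the initial levels of all registers but one, the wires and joints not made by that register form a context for the ends it receives.

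If some register receives fewer than four ends, summing over its initial level gives $N\equiv0$ by Lemma~\ref{lem:register}. This agrees with~\eqref{eq:goal}. Otherwise every register receives exactly four ends, because the $(n-n_0)/2$ registers receive $2n-2n_0$ ends in total.

If some register does not receive two ends at each of its vertices, then again $N\equiv0$, in agreement with~\eqref{eq:goal}. In the remaining case all degrees are $2$. Apply Lemma~\ref{lem:register} to the registers one at a time. Each application replaces the sum over one initial level by the joints at the two vertices of that block. After the last application the sum has become $[D(F,M)]$, which proves~\eqref{eq:goal}.
\end{proof}

\section{Conclusion and Further Research}\label{sec:conclusion}

We gave an algorithm for \PCC{} whose base decreases from $4$ to $2+\sqrt2$ as its space grows from polynomial to $\Os(1.848^d)$. Two questions remain.

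\paragraph{Polynomial space.}
The natural goal is still time $\Os((2+\sqrt2)^d)$ in polynomial space, as asked in~\cite{npsw}. We have neither proved nor refuted this, and we do not obtain $\Os((4-\varepsilon)^d)$ in polynomial space either. In our algorithm the superpolynomial space comes solely from the current levels of the registers and the packing bits of their held ends.

\paragraph{A better tradeoff.}
Multiplying the space by $S$ divides our time bound by $S^{\eta}$, where $\eta=2\log_\rho(4/\rho)>0.257$, until the base reaches $\rho$. We do not know whether this exponent is optimal. A register shared by more than two vertices might improve it.

\appendix
\section{Problem Definitions}\label{sec:problems}

Each problem takes a simple undirected graph $G$ on $n$ vertices, together with the integers that appear in its row. It asks whether $G$ contains the listed object. Paths and cycles are simple.

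\begin{center}
\begin{tabular}{l|l}
Problem & Object\\ \hline
\textsc{Long Path} & a path with $\ell$ vertices\\
\textsc{Long Cycle} & a cycle with exactly $\ell$ vertices\\
\textsc{Hamiltonian Path} & a path with $n$ vertices\\
\textsc{Hamiltonian Cycle} & a cycle with $n$ vertices\\
\textsc{Min Cycle Cover} & at most $k$ vertex-disjoint cycles with $n$ vertices in total\\
\PCC & at most $k$ vertex-disjoint cycles with $\ell$ vertices in total
\end{tabular}
\end{center}

\end{document}
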